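\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defe}{Definition}
\newtheorem{rem}{Remark}

\title{A quantitative bound for embeddings\\ of finite metric spaces in $l_\infty^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every metric space with $n$ points embeds isometrically in
$l_\infty^{n-c}$ with $c$ of order $\log\log n/\log\log\log n$.
\end{abstract}

For a metric space $(X,\rho)$ with $n$ points, write $m(X)$ for the least $k$ such that
$X$ is isometric to a subset of $l_\infty^k$. Put $\alpha(X)=n-m(X)$, and let $\alpha(n)$
be the minimum of $\alpha(X)$ over all $n$-point spaces. Fr\'echet's embedding gives
$\alpha(n)\ge1$, and Wolfe \cite{W} showed that $\alpha(n)\ge2$ for $n\ge4$. In the other
direction, Ball \cite{B} used coverings of graphs by complete bipartite subgraphs to obtain
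$\alpha(n)=O(n^{3/4})$. The graphs of R\"odl and Ruci\'nski \cite{RR} improve this to
$\alpha(n)=O(\log n)$, see \cite{FHJV}. Petrov, Stolyarov and Zatitskiy \cite{PSZ} proved
that $\alpha(n)\to\infty$, without stating a rate. Their argument applies Ramsey's theorem
to quadruples and then loses a further logarithm in one of its cases, so with the
Erd\H{o}s--Rado bound \cite{ER} it gives a lower bound of order $\log\log\log\log n$. We know
of no better lower bound in the literature.

Here we prove

\begin{Th}\label{main}
For all sufficiently large $n$,
$$
\alpha(n)\ge\frac1{250}\cdot\frac{\log\log n}{\log\log\log n}.
$$
\end{Th}

This still falls short of the upper bound $O(\log n)$, see Remark \ref{open}.

From \cite{PSZ} we take the general plan: compare the three sums of opposite distances in
each quadruple, find a well-organized subset of $X$, and cover it economically by Lipschitz
functions. The difference is that we never look for a subset in which all quadruples behave
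alike. Two weaker configurations turn out to be sufficient, and one of them is
already present when $n$ is doubly exponential in $c\log c$.

We begin with the coverings. A 1-Lipschitz function $f\colon X\to\mathbb R$ \textsl{covers} a
pair $xy$ if $|f(x)-f(y)|=\rho(x,y)$. Functions $f_1,\dots,f_N$ are the coordinates of an
isometric embedding exactly when they are 1-Lipschitz and together cover all pairs. The next
observation is standard.

\begin{lem}\label{subset}
If all pairs of points of a set $Y\subset X$ are covered by $|Y|-c$ functions, then
$\alpha(X)\ge c$.
\end{lem}

\begin{proof}
The functions $\rho(z,\cdot)$, $z\in X\setminus Y$, cover the remaining pairs.
\end{proof}

All our functions will have the form
\begin{equation}\label{f}
f(x)=\min_{b\in B}\bigl(\rho(x,b)-\beta(b)\bigr),
\end{equation}
where $B\subset X$ is nonempty and $\beta$ is a real weight on $B$. Such a function is
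1-Lipschitz. It covers $xb$ whenever the minimum for $x$ is attained at $b$, because
$f(b)\le-\beta(b)$ and hence $f(x)-f(b)\ge\rho(x,b)$. Two special cases are recorded below;
the second is one of the trees of \cite{PSZ}.

\begin{lem}\label{stars}
Let $u\ne v$, and let $\{u,v\}$, $U$, $V$ be disjoint subsets of $X$.

{\rm(a)} If $\rho(u,x)+\rho(v,y)\le\rho(u,y)+\rho(v,x)$ for all $x\in U$, $y\in V$, then one
function covers all pairs $ux$ and $vy$ with $x\in U$, $y\in V$.

{\rm(b)} If $\rho(u,x)+\rho(v,y)\le\rho(u,v)+\rho(x,y)$ for all $x\in U$, $y\in V$, then one
function covers all these pairs and also $uv$.
\end{lem}

\begin{proof}
For (a), take $B=\{u,v\}$ and $\beta(v)=0$, and choose $\beta(u)$ so that
$$
\rho(u,x)-\rho(v,x)\le\beta(u)\le\rho(u,y)-\rho(v,y)\qquad(x\in U,\ y\in V).
$$
For (b), take $B=U\cup\{v\}$ and $\beta=\rho(u,\cdot)$. The minimum for $u$ is attained
everywhere on $B$, and the minimum for $y\in V$ is attained at $v$.
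\end{proof}

The configurations we need are described in the following terms.

\begin{defe}
Two disjoint pairs $ab$ and $xy$ are \textsl{heavy} with each other if
$$
\rho(a,b)+\rho(x,y)\ge\max\bigl\{\rho(a,x)+\rho(b,y),\ \rho(a,y)+\rho(b,x)\bigr\},
$$
and \textsl{light} with each other otherwise.
\end{defe}

\begin{defe}
The \textsl{type} of a point $x$ over a set $W\not\ni x$ is the set of ordered triples
$(a,b,t)$ of distinct points of $W$ such that
$\rho(a,b)+\rho(t,x)\le\rho(a,t)+\rho(b,x)$. A sequence $h_1,\dots,h_L$ of distinct points
outside a set $I$ is \textsl{stable over $I$} if, for every $i$, the points
$h_{i+1},\dots,h_L$ have the same type over $I\cup\{h_1,\dots,h_i\}$. A sequence that is
stable over the empty set is called \textsl{stable}.
\end{defe}

Thus the type of $x$ records how the three sums compare in each quadruple made of $x$ and
three points of $W$. There are at most $2^{|W|^3}$ types. Stable sequences are the
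end-homogeneous sequences of Erd\H{o}s and Rado \cite{ER}, and stability passes to
subsequences.

\begin{lem}\label{four}
Let $a,b,z,z',h,h'$ be distinct points. Suppose that $zz'$ and $hh'$ are light with $ab$,
while $zh$, $zh'$, $z'h$, $z'h'$ are heavy with $ab$. Then $zz'$ is light with $hh'$.
\end{lem}

\begin{proof}
After interchanging $z$ with $z'$ or $h$ with $h'$ if necessary, we have
\begin{align*}
\rho(a,b)+\rho(z,z')&<\rho(a,z)+\rho(b,z'),\\
\rho(a,b)+\rho(h,h')&<\rho(a,h)+\rho(b,h'),\\
\rho(a,z)+\rho(b,h')&\le\rho(a,b)+\rho(z,h'),\\
\rho(a,h)+\rho(b,z')&\le\rho(a,b)+\rho(h,z').
\end{align*}
Their sum is $\rho(z,z')+\rho(h,h')<\rho(z,h')+\rho(h,z')$.
\end{proof}

We can now state our substitute for Ramsey's theorem.

\begin{lem}\label{ramsey}
Let $k,r,L\ge2$ be integers and $D=k^{2r}L$. If $n\ge2^{D^{22}}$, then $X$ contains one of
the following configurations.

{\rm(H)} A stable sequence $v_1,\dots,v_k$ in which $v_av_b$ is heavy with $v_iv_j$ whenever
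$a<b<i<j$.

{\rm(L)} A set $I$ of $r$ points and a sequence $h_1,\dots,h_L$, stable over $I$, such that
every pair in $I$ is light with every pair $h_ih_j$.
\end{lem}

\begin{proof}
Suppose that (L) does not occur. Note that $D\ge32$ and $D\ge4r$. The first part of the proof
produces a stable sequence $v_1,\dots,v_D$ and numbers $\tau(a,b)\le\infty$ such that, for
$a<b<i<j$,
\begin{equation}\label{tau}
v_av_b\text{ is heavy with }v_iv_j\quad\Longleftrightarrow\quad i\ge\tau(a,b).
\end{equation}

We maintain disjoint sets $W$ and $P$, starting from $W=\varnothing$ and $P=X$. The set $P$
only shrinks, and new points of $W$ are taken from $P$. Some points of $W$ are
\textsl{accepted}, and some pairs of accepted points are \textsl{marked}. Every move ends by
replacing $P$ with its largest subset of points of one type over $W$. We make a move of the
first kind when possible, and a move of the second kind otherwise. We stop when $D$ points
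have been accepted.

\textit{First kind.} Suppose that an unmarked pair $e$ of accepted points is heavy with $xy$
for at least $|P|^2/D^2$ ordered pairs $(x,y)$ in $P$. Mark $e$. Call $x$ and $y$
\textsl{partners} if $xy$ is heavy with $e$, and let $P_1$ consist of the points of $P$ with
at least $|P|/(2D^2)$ partners in $P$. Then $|P_1|\ge|P|/(2D^2)$.

If $P_1$ does not contain $D^3$ points of which no two are partners, replace $P$ by $P_1$.
Otherwise let $Q\subset P_1$ be a set of $D^3$ such points, and count as in \cite{KST}.
There are at least $D|P|/2$ pairs of partners in $Q\times P$. Points of $P$ with fewer than
$r$ partners in $Q$ account for at most $D|P|/4$ of them. So at least $|P|/(4D^2)$ points of
$P$ have $r$ or more partners in $Q$, and none of these points lies in $Q$. Hence some
$r$-point set $I_e\subset Q$ has at least $|P|/(4D^{3r+2})$ common partners in $P$. Add $I_e$
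to $W$ and replace $P$ by the set of these common partners.

\textit{Second kind.} Now at most $|P|^2/2$ ordered pairs in $P$ are heavy with some unmarked
pair of accepted points. Choose $t\in P$ such that $ty$ has this property for at most $|P|/2$
points $y$. Remove $t$ and those points from $P$, and add $t$ to $W$. If $|P|\ge4$, at least
a quarter of $P$ remains. After we pass to a single type, each pair $e$ of accepted points
is either heavy with all pairs $ty$, $y\in P$, or light with all of them. If $e$ is unmarked,
it is light. Accept $t$ if all marked pairs are heavy. Otherwise \textsl{charge} $t$ to one
marked pair that is light.

We claim that fewer than $D^3$ points are charged to any marked pair $e$. Any two of them
form a pair that is light with $e$. If $P$ was replaced by $P_1$ when $e$ was marked, the
claim follows at once. Otherwise the charged points, in the order of their choice, form a
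sequence stable over $I_e$. By Lemma \ref{four}, every pair of them is light with every pair
in $I_e$. Since (L) does not occur, there are fewer than $L$ of them.

There are fewer than $D^2/2$ pairs of accepted points. Therefore both the number of moves and
$|W|$ stay below $D^5$. Each move keeps at least a fraction
$2^{-D^{15}}/(4D^{3r+2})\ge2^{-D^{16}}$ of $P$. So $P$ always has at least four points, and
the process ends with accepted points $v_1,\dots,v_D$, listed in the order of their choice.
This sequence is stable. Let $\tau(a,b)$ be the least $i>b$ such that $v_av_b$ was already
marked when $v_i$ was chosen, and $\tau(a,b)=\infty$ if there is no such $i$. Then
\eqref{tau} holds.

In the second part we construct, for $s=0,1,\dots$, sets of indices $A_s$ and $C_s$ such that
$|A_s|=s$, $|C_s|=k^{2(r-s)}L$, all of $A_s$ precedes $C_s$, and
\begin{equation}\label{inv}
\tau(a,b)>\max C_s\qquad\text{for }a\in A_s,\ b\in A_s\cup C_s,\ a<b.
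\end{equation}
Start with $A_0=\varnothing$ and $C_0=\{1,\dots,D\}$. For $s<r$, cut $C_s$ into $k$
consecutive blocks $J_1,\dots,J_k$ of equal size. Try to choose $b_1\in J_1$, $b_2\in J_2$,
and so on, so that $\tau(b_p,b_q)\le\max J_q$ for all $p<q$. If this succeeds, then
$v_{b_1},\dots,v_{b_k}$ is a configuration (H), by \eqref{tau}. If it fails at the block
$J_q$, then for some $p<q$ at least $|J_q|/k=|C_s|/k^2$ indices $b\in J_q$ satisfy
$\tau(b_p,b)>\max J_q$. Let $C_{s+1}$ consist of exactly $|C_s|/k^2$ of these indices, and put
$A_{s+1}=A_s\cup\{b_p\}$. Property \eqref{inv} is preserved.

If we reached $s=r$, then by \eqref{tau} and \eqref{inv} the points indexed by $A_r$ and
$C_r$ would form a configuration (L). So (H) is found at some earlier stage.
\end{proof}

Fix an integer $c\ge2$ and set
\begin{equation}\label{par}
k=2c(2c+1)+1,\qquad r=2c+1,\qquad L=(2c+1)!\,4^{2c}+1.
\end{equation}
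We show that each of the two configurations forces $\alpha(X)\ge c$.

\medskip
\textbf{Case (H).}

Write $x<y$ if $x$ comes before $y$ in the sequence $v_1,\dots,v_k$. For each point $t<v_k$,
arrange the points $x<t$ by increasing value of $\rho(v_k,x)-\rho(t,x)$, breaking ties
arbitrarily, and denote this linear order by $\prec_t$. By stability,
\begin{equation}\label{prec}
x\prec_t x'\quad\Longrightarrow\quad
\rho(y,x)-\rho(t,x)\le\rho(y,x')-\rho(t,x')\quad\text{for all }y>t.
\end{equation}

We shall choose a set $Y\subset\{v_1,\dots,v_{k-1}\}$ and declare each of its points
\textsl{special} or \textsl{regular}. Given such a choice, scan $Y$ from left to right,
keeping a set of \textsl{active} points, which is initially empty. A special point simply
becomes active. A regular point $t$ first deletes the $\prec_t$-least active point, denoted
by $d(t)$, and then becomes active itself. Let $S_y$ be the active set just before $y$ is
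scanned.

\begin{lem}\label{scan}
One can choose $Y$ with exactly $2c$ special points so that $S_t\ne\varnothing$ for every
regular $t$, and each special point is deleted before the next one is scanned.
\end{lem}

\begin{proof}
Cut $v_1,\dots,v_{k-1}$ into consecutive intervals $E_0,\dots,E_{2c-1}$ with $|E_s|=2s+2$.
Suppose that $Y$ has been chosen to the left of $E_s$, with $s$ special points, all of them
already deleted. The active set then has exactly $s$ points.

For $t\in E_s$ other than the first point, let $\mu(t)$ be the $\prec_t$-least point of
$\{x\in E_s: x<t\}$. We can choose $t_0<\dots<t_s$ in $E_s$, none of them the first point,
so that no $t_i$ is equal to any $\mu(t_l)$. Indeed, start with the $2s+1$ candidates, and
repeatedly take the rightmost remaining candidate $t$ and discard $t$ and $\mu(t)$.

Provisionally scan $t_0,t_1,\dots$ as regular points. If some point active at $t_i$ is
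$\prec_{t_i}$-smaller than $\mu(t_i)$, then $t_i$ deletes a point lying to the left of $E_s$.
This can happen at most $s$ times. So there is a first $i\le s$ for which $\mu(t_i)$ is
$\prec_{t_i}$-smaller than all active points (for $s=0$ this holds vacuously).

Add $t_0,\dots,t_i$ to $Y$ as regular points and $\mu(t_i)$ as a special point. The special
point does not change the deletion made by any $t_l$ with $l<i$. Indeed, if $\mu(t_i)<t_l$,
then
$$
d(t_l)\prec_{t_l}\mu(t_l)\preceq_{t_l}\mu(t_i).
$$
Hence $t_i$ deletes the special point, and we can pass to $E_{s+1}$.
\end{proof}

Denote the special points by $a_1<b_1<\dots<a_c<b_c$, and let $Z=\{b_1,\dots,b_c\}$. We assign
one function to each point of $Y\setminus Z$, always by Lemma \ref{stars}(b).

For a regular point $t$, take
$$
\begin{gathered}
u=t,\qquad v=d(t),\qquad V=\{y\in Y\setminus Z: y>t\},\\
U=\bigl(S_t\setminus\{d(t)\}\bigr)\cup\{b\in Z: b>t\}.
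\end{gathered}
$$
For $x\in S_t\setminus\{d(t)\}$ the required inequality is \eqref{prec}. For the other
$x\in U$, both $u$ and $v$ precede both $x$ and $y$, so $uv$ is heavy with $xy$ and the
inequality holds again.

For the point $a_i$, take $u=a_i$, $v=b_i$, $U=S_{a_i}$, and let $V$ be the set of special
points to the left of $a_i$. By Lemma \ref{scan}, $U$ and $V$ are disjoint. All their points
precede $u$ and $v$, so once more $uv$ is heavy with $xy$.

Now let $x<y$ be points of $Y$. Suppose first that $y\notin Z$. If $x\in S_y$, the function of
$y$ covers $xy$. Otherwise $x=d(t)$ for some $t<y$, and the function of $t$ covers $xy$.
Suppose next that $y=b_i$. Then $xy$ is covered by the function of $x$ if $x$ is regular, and
by the function of $a_i$ if $x$ is special. Thus $|Y|-c$ functions cover all pairs in $Y$,
and Lemma \ref{subset} applies.

\medskip
\textbf{Case (L).}

We first extract a small, more regular part of the configuration.

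\begin{lem}\label{monge}
There are distinct points $z_1,\dots,z_{c+1}\in I$ and $2c$ distinct terms of the sequence
which, renamed $h_1,\dots,h_{2c}$ in a suitable order, satisfy
\begin{align}
\rho(h_j,z_p)-\rho(h_i,z_p)&\le\rho(h_j,z_q)-\rho(h_i,z_q)&&(i<j,\ p<q),\label{M}\\
\rho(h_l,h_i)-\rho(h_l,z_p)&\le\rho(h_j,h_i)-\rho(h_j,z_p)&&(l<i<j,\ \text{all }p).\label{P}
\end{align}
\end{lem}

\begin{proof}
For each $i<L$, enumerate $I$ so that $\rho(h_L,z)-\rho(h_i,z)$ is nondecreasing in $z$. Some
$4^{2c}$ indices $i$ give the same enumeration $z_1,\dots,z_{2c+1}$. By stability, \eqref{M}
holds on these indices.

Colour a pair $l<i$ of these indices according to whether the inequality in \eqref{P} holds
for $j=L$ and $p=c+1$. Ramsey's theorem for graphs gives $2c$ indices all of whose pairs have
one colour; renumber them $1,\dots,2c$. By stability, for $p=c+1$ the inequality in \eqref{P}
either holds for all $l<i<j$ or fails for all of them. In the second case, reverse both
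$h_1,\dots,h_{2c}$ and $z_1,\dots,z_{2c+1}$. This preserves \eqref{M}, fixes $z_{c+1}$, and
makes \eqref{P} true for $p=c+1$.

Finally, \eqref{P} is an upper bound for $\rho(h_j,z_p)-\rho(h_l,z_p)$ that does not involve
$p$. By \eqref{M}, it therefore holds for all $p\le c+1$.
\end{proof}

We cover the pairs of these $3c+1$ points by $2c+1$ functions. For $i=1,\dots,c+1$, put
$$
F_i(x)=\min_{i\le p\le c+1}\bigl(\rho(x,z_p)-\rho(h_i,z_p)\bigr).
$$
For $x=h_i$ the minimum is attained at every $p$. For $x=h_j$ with $j>i$ it is attained at
$p=i$, by \eqref{M}. So $F_i$ covers the pairs $h_iz_p$ with $p\ge i$ and the pairs $h_jz_i$
with $j\ge i$. Together, the $F_i$ cover all pairs $h_jz_p$.

For $i\ge3$ we can make $F_i$ cover more. Let $l<i-1$ and $j\ge i$, and let the minimum for
$h_l$ be attained at $z$. By \eqref{P},
\begin{align*}
\rho(h_l,h_{i-1})-F_i(h_l)&=\rho(h_l,h_{i-1})-\rho(h_l,z)+\rho(h_i,z)\\
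&\le\rho(h_j,h_{i-1})-\rho(h_j,z)+\rho(h_i,z)\\
&\le\rho(h_j,h_{i-1})-F_i(h_j).
\end{align*}
Choose $\theta$ not smaller than any of the left-hand sides and not larger than any of the
right-hand sides, and replace $F_i$ by $\min\{F_i,\ \rho(\cdot,h_{i-1})-\theta\}$. This
function is again of the form \eqref{f}. For $h_j$ with $j\ge i$, the minimum is still
attained at the same points as before. For $h_l$ with $l<i-1$, it is attained at $h_{i-1}$.
So our $c+1$ functions now also cover all pairs among $h_1,\dots,h_c$.

It remains to use lightness. Let $l<j$ and $p<q$. By \eqref{M}, the larger of the two sums
that match $h_j,h_l$ with $z_p,z_q$ is $\rho(h_j,z_q)+\rho(z_p,h_l)$. Since $h_jh_l$ is light
with $z_pz_q$, we get
$$
\rho(h_j,h_l)+\rho(z_p,z_q)<\rho(h_j,z_q)+\rho(z_p,h_l).
$$
By Lemma \ref{stars}(a), for each $p=1,\dots,c$ a single function covers all pairs
$h_{c+p}h_l$ with $l<c+p$ together with all pairs $z_pz_q$ with $q>p$. These $c$ functions
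complete the covering, and Lemma \ref{subset} gives $\alpha(X)\ge c$.

\medskip
We have shown that $\alpha(n)\ge c$ whenever $n\ge2^{D^{22}}$, where $D=k^{2r}L$ and the
parameters are given by \eqref{par}. Since $\log D=10c\log c+O(c)$, it suffices that
$\log\log n\ge(220+o(1))\,c\log c$. For large $n$ this holds with
$c=\lceil\log\log n/(250\log\log\log n)\rceil$, which proves Theorem \ref{main}.

\begin{rem}
The monochromatic spaces of colours $123$ and $132$ in \cite{PSZ} are configurations of the
form {\rm(H)}. Hence such a space with $n\ge25$ points has
$\alpha(X)\ge\lfloor(\sqrt n-1)/2\rfloor$. For colour $123$, the covering in \cite{PSZ} gives
only a bound of order $\log n$.
\end{rem}

\begin{rem}\label{open}
The natural guess is that $\alpha(n)$ has order $\log n$. This would match \cite{RR}, and it
would be a metric analogue of Tuza's theorem \cite{T} that the edges of any graph on $n$
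vertices can be covered by $n-\lfloor\log_2n\rfloor+1$ complete bipartite subgraphs. We have
neither proved nor disproved it. The sets that we cover have only $O(c^2)$ points; the loss
comes from finding them. Lemma \ref{ramsey} needs $n$ exponential in a power of $D$, and both
factors of $D=k^{2r}L$ are exponential in $c\log c$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{B} K.~Ball, Isometric embedding in $l_p$-spaces,
\textit{European J. Combin.} 11 (1990), 305--311.

\bibitem{ER} P.~Erd\H{o}s, R.~Rado, Combinatorial theorems on classifications of subsets of a
given set, \textit{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FHJV} S.~Fiorini, T.~Huynh, G.~Joret, A.~Varvitsiotis, The excluded minors for
isometric realizability in the plane, \textit{SIAM J. Discrete Math.} 31 (2017), 438--453;
arXiv:1511.08054.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os, P.~Tur\'an, On a problem of K.~Zarankiewicz,
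\textit{Colloq. Math.} 3 (1954), 50--57.

\bibitem{PSZ} F.~V.~Petrov, D.~M.~Stolyarov, P.~B.~Zatitskiy, On embeddings of finite metric
spaces in $l_\infty^n$, arXiv:0903.4355 (2009).

\bibitem{RR} V.~R\"odl, A.~Ruci\'nski, Bipartite coverings of graphs,
\textit{Combin. Probab. Comput.} 6 (1997), 349--352.

\bibitem{T} Zs.~Tuza, Covering of graphs by complete bipartite subgraphs; complexity of 0--1
matrices, \textit{Combinatorica} 4 (1984), 111--116.

\bibitem{W} D.~Wolfe, Imbedding a finite metric set in an $N$-dimensional Minkowski space,
\textit{Indag. Math.} 29 (1967), 136--140.

\end{thebibliography}

\end{document}
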